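# Exceptional surgeries on fibered knots by counting triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Ni's theorem on exceptional surgeries on hyperbolic fibered knots. The main step is the door-to-door argument from Sperner's lemma, applied to a triangulated surface. The proof uses no essential laminations in 3-manifolds, taut foliations, contact structures or Floer homology. It also removes Ni's L-space hypothesis and improves his bound $|q|\le2$ to $|q|=1$.

## 1. Introduction

A *small Seifert fibered space* is a Seifert fibered space over $S^2$ with at most three exceptional fibers.

**Theorem 1.** *Let $K\subset S^3$ be a hyperbolic fibered knot of genus $g$. Suppose that $S^3_{p/q}(K)$ is not hyperbolic, where $p/q\in\mathbb Q$ is in lowest terms.*

1. *If the monodromy is right-veering, then $0\le p/q\le4g$. If moreover $S^3_{p/q}(K)$ is small Seifert fibered, then $p/q\ne4g$.*
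2. *If the monodromy is neither right-veering nor left-veering, then $|q|=1$.*

This contains Ni's theorem [Ni, Theorem 1.1], which excludes the slope $4g$ only for small Seifert fibered L-spaces and concludes $|q|\le2$ in (2).

### Previous proofs

Ni's deduction is brief because it quotes several substantial theorems about the degeneracy locus $m/n$ of the monodromy. The table shows what each step rests on and what replaces it here.

| Step | Previous input | Here |
|---|---|---|
| $n\in\{0,\pm1\}$ | Essential laminations [GO, Ga] | Count on a disc |
| Spheres and tori | Essential branched surfaces [GO, Wu] | Count on the sphere or torus |
| Seifert fibered spaces | Structure of their essential laminations [Br, Cl] | Count on a disc and an annulus |
| The slope $4g$ | [Br, Cl], contact approximation [KR], Floer homology [OS] | The same two counts |
| The lower bound $0$ | Exclusion of the locus $1/1$ [Ga] | Count of saddles |

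The later treatments I know use the same machinery. Ichihara [Ic] obtains related bounds for non-fibered knots from Wu's theorem. Schmalian and Sivek [SS] treat elliptic surgeries using [GO], and exclude the locus $1/1$ using taut foliations.

### What is new

The new ingredient is Lemma 3, an inequality for *singular* surfaces with a direct combinatorial proof. It handles the first four rows of the table. For embedded essential surfaces, inequalities of this kind were proved with branched surfaces by Wu [Wu] and Ichihara [Ic]. Allowing singular surfaces is what lets us treat finite fundamental groups and Seifert fibered spaces as well.

Three ideas are borrowed. Following paths through doors is the classical proof of Sperner's lemma. Simplifying a singular punctured surface and then bounding its area is the scheme of the 6-theorem [Ag, La]. The saddle count adapts an idea of Ito and Kawamuro [IK].

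### Results assumed

Besides the loop theorem and standard cut-and-paste arguments, we use three general results.

**(G) Geometrization** [Pe]. A closed orientable 3-manifold is hyperbolic, reducible, toroidal or small Seifert fibered. In the last case its fundamental group is finite or has nontrivial center [Sc, §3].

**(NT) Nielsen–Thurston theory** [CB, HT]. The monodromy of a hyperbolic bundle with once-punctured fiber is pseudo-Anosov. For a finite-area hyperbolic metric on the fiber, it preserves up to isotopy a compact geodesic lamination $\Lambda$, its attracting lamination. No leaf is closed, and every half-leaf is dense in $\Lambda$. The complementary region containing the puncture is a once-punctured ideal $m$-gon, with $m\ge1$. If a lift of the monodromy fixes the vertices of a lift of this region, they are attracting fixed points on $\partial\mathbb H^2$.

**(GP) General position** [Th, Theorem 4]. In an oriented surface bundle over $S^1$, an oriented essential surface whose nonempty boundary is transverse to the fibers can be isotoped, keeping its boundary transverse, so that all its tangencies with the fibers are saddles.

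## 2. Sectors and doors

Let $F$ be a compact oriented surface of genus $g$ with connected boundary, and let $\phi$ be a diffeomorphism fixing $\partial F$ pointwise. Assume that
$$X=F\times[0,1]\,/\,(x,1)\sim(\phi(x),0)$$
has hyperbolic interior. In $H_1(\partial X)$ put $\mu=[\{\mathrm{pt}\}\times[0,1]]$ and $\lambda=[\partial F]$. For a fibered knot exterior these are the meridian and longitude.

The group $\Gamma=\pi_1X$ acts on $\widetilde X=\widetilde F\times\mathbb R$, and on the first factor it acts by lifts of powers of $\phi$. It therefore acts on the circle $\partial\mathbb H^2$, preserving orientation. It acts on geodesics and ideal triangles through their endpoints.

We identify the boundary planes of $\widetilde X$ with the parabolic points of $\pi_1F$ on this circle and call them *cusps*. The group $\Gamma$ permutes them transitively, and the stabilizer $P_c$ of a cusp $c$ is canonically $H_1(\partial X)$. Since $X$ is hyperbolic,
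$$\text{a nontrivial element of }\Gamma\text{ fixes at most one cusp.}\tag{1}$$

Given a cusp $c$, order the rest of the circle from left to right as seen from $c$. The lift at $c$ of the punctured $m$-gon has vertices
$$\cdots<\xi_{-1}<\xi_0<\xi_1<\cdots,$$
none of which is a cusp. Call the geodesics $c\xi_i$ *prongs* and the ideal triangles $c\xi_i\xi_{i+1}$ *sectors*, with *apex* $c$. Taken over all cusps, the prongs are disjoint, the sectors have disjoint interiors, and $\Gamma$ permutes both families.

The sectors project to $m$ triangles of area $\pi$ in a surface of area $2\pi(2g-1)$. Hence
$$1\le m\le4g-2.\tag{2}$$

For a cusp $x\ne c$, put $s_c(x)=i$ if $\xi_i<x<\xi_{i+1}$. Each $h\in P_c$ shifts the sequence $(\xi_i)$ by an integer $\tau(h)$, so
$$s_c(hx)=s_c(x)+\tau(h).\tag{3}$$
The homomorphism $\tau\colon H_1(\partial X)\to\mathbb Z$ does not depend on $c$.

Let $\tilde\phi$ be the lift of $\phi$ that fixes the boundary line of $\widetilde F$ at $c$ pointwise, and define $n$ by $\tilde\phi(\xi_i)=\xi_{i+n}$. Now $\mu$ acts as $\tilde\phi^{-1}$, and $\lambda$ shifts $m$ steps to the right. Thus
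$$\tau(p\mu+q\lambda)=qm-pn.\tag{4}$$

The number $n/m$ is the fractional Dehn twist coefficient. The veering hypotheses specify its sign:
$$\phi\text{ is right-veering}\iff n>0,\qquad \phi\text{ is left-veering}\iff n<0.\tag{5}$$
This standard two-dimensional fact is [HKM, Proposition 3.1]. For completeness we prove it in the appendix.

A sector is a *door* of a pair of distinct cusps $(x,y)$ if the geodesic $xy$ crosses both of its prongs. The pair is *clear* if it has no doors.

The *altitude* of a sector is the perpendicular from its apex to the opposite side. Altitudes project to $m$ geodesic rays running out to the puncture. So they form a locally finite family, and a geodesic joining two cusps crosses only finitely many of them. In particular, every pair has finitely many doors.

**Lemma 2.** *If $1\ne h\in P_c$ and $\tau(h)=0$, then $(x,hx)$ is clear for some cusp $x$.*

*Proof.* The element $h$ fixes both ends of the leaf $\ell=\xi_0\xi_1$. Choose a small round open disc $D$ centered on $\ell$ that misses all altitudes. By convexity, $D$ cannot meet both prongs of a sector.

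A prong is asymptotic to a half-leaf whose projection is dense in $\Lambda$. So there are prongs $r_j$ passing arbitrarily close to the center of $D$. They are disjoint from $\ell$, so they converge to $\ell$. By continuity of $h$ on the circle, so do the prongs $hr_j$.

We can therefore choose a prong $r$, with apex $x\ne c$, such that $r$ and $hr$ both meet $D$. By (1), $hx\ne x$. Each prong of a door of $(x,hx)$ would separate $x$ from $hx$ and miss $r\cup hr$. Both prongs would then meet $D$, which is impossible. ∎

## 3. The counting lemma

Let $\Sigma$ be a compact connected oriented surface with finitely many marked points, called *vertices*. Remove a small open neighborhood of each vertex to obtain $S$. The frontier of this neighborhood is the *link* of the vertex. A *diagram* on $\Sigma$ is any continuous map $S\to X$ sending the links into $\partial X$. The link of an interior vertex $v$ then has a class $[v]\in H_1(\partial X)$.

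The image of an arc between vertices lifts to a path in $\widetilde X$ joining two cusps $x,y$. The arc is *clear* if $(x,y)$ is clear. It is *trivial* if $x=y$, that is, if its image is homotopic into $\partial X$ rel endpoints.

Triangulations of $\Sigma$ have exactly the marked points as vertices. Loops and multiple edges are allowed.

**Lemma 3.** *Consider a diagram in which no embedded arc joining two different vertices is trivial. Suppose that $\Sigma$ has a triangulation with $T$ triangles, in which no edge is trivial and every edge in $\partial\Sigma$ is clear. Then*
$$\sum_{v\ \mathrm{interior}}|\tau([v])|\le T.$$

*Proof.* Each sector $\Delta=c\xi_i\xi_{i+1}$ colors the cusps. Its apex $c$ gets color $A$. Any other cusp $x$ gets color $L$, $M$ or $R$ according as $s_c(x)<i$, $s_c(x)=i$ or $s_c(x)>i$. Thus $\Delta$ is a door of a pair exactly when the pair is colored $LR$.

*Drawing strands.* Each triangle $t$ of $\Sigma$ lifts to a triple of distinct cusps. Identify $t$ with the ideal triangle they span, disregarding orientation. For each sector $\Delta$, draw a geodesic segment or ray in the convex set $t\cap\operatorname{int}\Delta$ as follows.

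| Colors of the corners | What to draw |
|---|---|
| $LLR$ or $LRR$ | from one $LR$ side to the other |
| $ALR$ | from the corner $A$ to the $LR$ side |
| $LMR$ | from the $LR$ side to an interior point of $t$ |
| $AMR$ | from the corner $A$ to an interior point of $t$ |

In all other cases draw nothing. Call the interior endpoints *dead ends*.

There are finitely many pieces, and they are disjoint because sectors have disjoint interiors. Exactly one piece ends at each door of each side of $t$. The doors of an edge and their order along it are determined by the circle at infinity, so they are preserved by $\Gamma$. Hence, after sliding endpoints along edges, the pieces fit together into disjoint embedded arcs and circles in $S$. Call these *strands*.

Since boundary edges are clear, strands end only on links or at dead ends. Coorient each piece toward the corner or corners colored $R$. These coorientations agree across edges, and since $\Sigma$ is oriented, they orient the strands.

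*Each interior vertex $v$ is joined to at least $|\tau([v])|$ dead ends.* Lift one circuit of the link of $v$ to a cusp $c$. The successive edges at $v$ lead to cusps
$$x_0,\ x_1,\ \dots,\ x_d=[v]x_0.$$
One piece ends in the corner between $x_{j-1}$ and $x_j$ for each sector with apex $c$ that colors exactly one of them $R$. Counted with coorientation, these pieces number $s_c(x_j)-s_c(x_{j-1})$. By (3), the sum over all corners is $\tau([v])$.

A strand with both ends at $v$ contributes zero to this sum. So at least $|\tau([v])|$ strands have exactly one end at $v$. Such a strand cannot end at another vertex: the sector is constant along a lift of the strand, so both ends would lift to its apex, and the strand would be trivial. It therefore reaches a dead end.

*Each triangle contains at most one dead end.* The vertices of $\Delta$ cut the circle into three half-open arcs
$$[c,\xi_i),\qquad[\xi_i,\xi_{i+1}),\qquad[\xi_{i+1},c).$$
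The sector $\Delta$ gives a dead end in $t$ exactly when $t$ has one corner in each arc. Any other sector $\Delta'$ lies beyond one side of $\Delta$, so two of the three arcs of $\Delta'$ lie in a single arc of $\Delta$. Hence $\Delta$ and $\Delta'$ cannot both give dead ends in $t$.

The number of dead ends is thus at least $\sum|\tau([v])|$ and at most $T$. ∎

## 4. Dehn fillings

Let $Y=X\cup V$ be the filling of $X$ by a solid torus $V$ along a primitive class $\alpha=p\mu+q\lambda$. Here $q=0$ is allowed. Put
$$k=|\tau(\alpha)|=|qm-pn|.$$

**Proposition 4.** *Suppose $k\ge2$. Then $\pi_1Y$ is infinite. If its center is nontrivial, then $k=2$ and both $m$ and $n$ are even.*

*Proof.* Let $\gamma\in\pi_1Y$ be the class of the core of $V$. Call an interior vertex of a diagram *ordinary* if its class lies in $\mathbb Z\alpha$. Such vertices arise when we make a map of a surface into $Y$ transverse to the core, remove discs around the intersection points, and push the rest into $X$.

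Two moves lower the number of ordinary vertices.

- If an ordinary vertex has class zero, erase it by filling its link with a disc mapped into $\partial X$.
- If an embedded trivial arc joins an ordinary vertex to a different vertex, homotope the map so that a strip around the arc lands in $\partial X$, and remove the strip. The two vertices merge. If both are interior, their classes add.

Call a diagram *reduced* if neither move applies. Every ordinary vertex then has $|\tau([v])|\ge k$.

*Step 1: $\gamma^j$ is not central for any $j\ne0$.* Suppose it is. Let $h\in P_c$ be the $j$th power of a nontrivial element of $\ker\tau$, so that $h$ has central image in $\pi_1Y$. By Lemma 2 there is a clear pair $(x,hx)$. Write $x=uc$ with $u\in\Gamma$. The commutator $huh^{-1}u^{-1}$ carries $x$ to $hx$ and dies in $\pi_1Y$. So there is a loop $e$ in $X$, based on $\partial X$, that lifts to a path from $x$ to $hx$ and is null-homotopic in $Y$.

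A null-homotopy gives a diagram on a disc with one boundary vertex, with the clear boundary edge $e$, and with all interior vertices ordinary. Reduce it, and let $N$ be the number of interior vertices remaining. Since $e$ is not trivial, $N\ge1$.

Join one interior vertex to the boundary vertex, cutting the disc into one triangle. Insert the other vertices one at a time, joining each to the three corners of a triangle. This gives $2N-1$ triangles and no loop other than $e$, hence no trivial edge. Lemma 3 gives
$$kN\le2N-1,$$
contradicting $k\ge2$. In particular $\gamma$ has infinite order, so $\pi_1Y$ is infinite.

*Step 2: the center.* Let $z\ne1$ be central. By Step 1, $z\notin\langle\gamma\rangle$. Represent $\gamma$ by a loop $\beta\subset\partial X$ such that $\alpha,\beta$ is a basis of $H_1(\partial X)$. The relation $z\gamma z^{-1}=\gamma$ gives a map of an annulus into $Y$, with both boundary circles mapped to $\beta$ and a spanning arc representing $z$. Since $z\notin\langle\gamma\rangle$, no spanning arc is homotopic into $V$ rel endpoints.

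We obtain a diagram on a sphere with two special vertices, of classes $\pm\beta$ modulo $\alpha$, and with all other vertices ordinary. No arc joining the special vertices is homotopic in $Y$ into $V$, so no such arc is trivial. The two moves preserve these properties, since they change the annulus only by homotopy and by altering parts mapped into $V$.

Reduce the diagram, and let $N$ be the number of ordinary vertices remaining. If $N=0$, a nontrivial element of $\Gamma$ fixes two cusps, contrary to (1). So there are $N+2\ge3$ vertices. Starting with two triangles on three vertices and inserting the others as before, we get a triangulation with $2N$ triangles and no loops. If $\beta'$ is the class of a special vertex, Lemma 3 gives
$$kN+|\tau(\beta')|\le2N.$$
Hence $k=2$ and $\tau(\beta')=0$. Since $\alpha,\beta'$ is a basis, $\tau$ takes only even values. By (4), $m$ and $n$ are even. ∎

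**Proposition 5.** *If $Y$ is reducible or toroidal, then $k\le\min(2,m)$.*

*Proof.* Let $\Sigma$ be an essential sphere or, if $Y$ is irreducible, an incompressible torus. Choose it to meet $V$ in the least possible number $N$ of meridian discs. As usual, minimality and the hyperbolicity of $X$ imply that $S=\Sigma\cap X$ is incompressible and boundary-incompressible, with $\chi(S)<0$. By the loop theorem, applied to the double of $S$ in the double of $X$, no essential arc of $S$ is trivial.

Apply Lemma 3 to an ideal triangulation of $S$. It gives
$$kN\le-2\chi(S)=2N-2\chi(\Sigma).$$
So $k\le1$ for a sphere, and $k\le2$ for a torus.

It remains to show $k\le m$ for a torus. If $p=0$ then $k=m$, so we may assume $p>0$. By (GP), arrange that $\partial S$ is transverse to the fibers and that all tangencies are saddles, lying in distinct fibers. There are $-\chi(S)=N$ saddles.

The lifts of $\partial S$ to a boundary plane $c$ of $\widetilde X$ are lines $b_j$, $j\in\mathbb Z$, which we number from left to right. Each meets every level $\widetilde F\times\{t\}$ once, and
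$$\alpha b_j=b_j,\qquad\lambda b_j=b_{j+Np}.$$
At a regular level $t$, the preimage of $S$ contains a level arc starting on $b_j$. Let $x_j(t)$ be the cusp where it ends.

Level arcs are oriented, being intersections of oriented surfaces. Along any one component of $\partial S$ they all point inward or all point outward. So each joins different components of $\partial S$ and is essential in $S$. Hence $x_j(t)\ne c$.

Passing a saddle changes the level curves by a band move. Since $S$ is two-sided, both ends of the band are attached on the same side of the curves. Pushed slightly to that side, the new curves are disjoint from the old ones. The new $j$th arc thus lies between the old arcs numbered $j-1$ and $j+1$. So at a critical level $t$,
$$x_{j-1}(t-\varepsilon)\le x_j(t+\varepsilon)\le x_{j+1}(t-\varepsilon).$$

Now fix a regular level $t$ and put $x=x_0(t)$. The element $\alpha$ raises levels by $p$, and there are $Np$ critical levels between $t$ and $t+p$. Therefore
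$$\lambda^{-1}x=x_{-Np}(t)\ \le\ x_0(t+p)=\alpha x\ \le\ x_{Np}(t)=\lambda x.$$
Applying $s_c$ and (3) gives $-m\le\tau(\alpha)\le m$. ∎

## 5. Proof of Theorem 1

Let $X$ be the exterior of $K$ and let $Y=S^3_{p/q}(K)$. We first claim that
$$k=|qm-pn|\le\min(2,m).\tag{6}$$
Otherwise either $k\ge3$, or $k=2$ and $m=1$. By Proposition 4, $\pi_1Y$ is then infinite with trivial center. By Proposition 5, $Y$ is neither reducible nor toroidal. So $Y$ is hyperbolic by (G), a contradiction.

Next, filling $X$ along $\mu$ gives $S^3$, whose fundamental group is finite. Proposition 4 therefore gives $|n|\le1$.

**Part (1).** If the monodromy is right-veering, then $n=1$ by (5). By (6), $|p/q-m|\le\min(2,m)$. With (2) this gives
$$0\le p/q\le m+2\le4g.$$
If $p/q=4g$, then $k=4g-m\ge2$. Since $n$ is odd, Proposition 4 shows that $\pi_1Y$ is infinite with trivial center. So $Y$ is not small Seifert fibered.

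**Part (2).** If the monodromy is neither right-veering nor left-veering, then $n=0$ by (5). Now (6) gives $|q|m\le m$, so $|q|=1$. ∎

## Appendix: proof of (5)

Recall that $\phi$ is right-veering if it moves every properly embedded arc weakly to the right at its initial point. Left-veering is defined similarly.

Inessential arcs are fixed up to isotopy. An essential arc lifts to a path from $c$ to a cusp $x\ne c$. It is moved strictly right if $\tilde\phi x>x$, and strictly left if $\tilde\phi x<x$. Since $s_c(\tilde\phi x)=s_c(x)+n$, this settles the cases $n>0$ and $n<0$.

If $n=0$, then $\xi_0$ is an attracting fixed point of $\tilde\phi$. To show that $\phi$ is neither right-veering nor left-veering, it suffices to find embedded arcs whose lifts from $c$ end arbitrarily near $\xi_0$, on either side.

Fix a simple geodesic $a$ from the puncture to itself. The prong $c\xi_0$ projects to a simple geodesic $r$ from the puncture. Its successive crossings $z_1,z_2,\dots$ with $a$ accumulate on the whole Cantor set $a\cap\Lambda$. The corresponding lifts $a_1,a_2,\dots$ of $a$ nest down to $\xi_0$.

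We can choose $j$ so that $z_j$ has neighbors on both sides along $a$, among $z_1,\dots,z_{j-1}$, as close to it as we like. Since $\Lambda$ has no closed leaf, $j-i$ is then as large as we like for either neighbor $z_i$.

Follow $r$ to $z_j$, follow $a$ to $z_i$, and return along $r$ to the puncture. After a small perturbation this arc is embedded. Its lift returns along a different prong, so it ends on the side of $c\xi_0$ determined by the choice of neighbor. The return trip crosses $a$ only $i-1$ more times, so the lift does not recross $a_{j-i}$. Its endpoint is therefore as near $\xi_0$ as we like. ∎
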